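\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lc}{\mathcal L}
\newcommand{\mm}{\mathcal M}
\newcommand{\hh}{\mathcal H}
\newcommand{\ff}{\mathcal F}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Ruelle operators with two parameters]{Ruelle operators with two parameters: the optimal frequency range and the poles of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operators $L_{f-s\tau+zg}$ of an Axiom A flow with Lipschitz holonomies that satisfies the local non-integrability condition. No distortion hypothesis is made. For $\alpha$-H\"older $g$ we prove Dolgopyat estimates when $|\Im z|\le\kappa|\Im s|^\alpha$. For arbitrary $\Im z$ we prove them for all $\Im s$ outside $O((2+|\Im z|)^\ep)$ unit intervals. For the zeta function $\zeta(s,z)$ we obtain, for every $\Im z$, an inequality controlling all poles in a fixed half-plane. It gives a logarithmic region with at most one pole, a log-free density estimate and a repulsion property. The frequency range, the logarithmic region and the density exponent are optimal up to constants.
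\end{abstract}
\maketitle

\section{Introduction}

Let $\phi_t$ be a $C^2$ Axiom A flow, weak mixing on a basic set $\Lambda$. For nearby $x,y\in\Lambda$, let $[x,y]$ be the point of the local stable manifold of $x$ whose local orbit meets the local unstable manifold of $y$, and let $\Delta(x,y)$ be the time at which it does so. Fix a Markov family of small pseudo-rectangles $R_i=[U_i,S_i]$ with an irreducible aperiodic transition matrix (see \cite{B}, \cite{St1}). Let $\sigma$ be the shift map on $U=\bigcup U_i$, let $\tau$ be the return time, and let $\Pr$ denote pressure. We write $v^n=v+v\circ\sigma+\dots+v\circ\sigma^{n-1}$.

For $0<\alpha\le1$ let $\hh^\alpha$ be the Banach space of real functions that are $\alpha$-H\"older on each set $U_i\cap\sigma^{-1}U_j$. Like $\tau$, such functions may jump between these sets; when the sets are disjoint, $\hh^\alpha$ is the usual H\"older space. For $\alpha<1$ let $\hh_0^\alpha$ be the closure of $\hh^1$ in $\hh^\alpha$. Given real H\"older functions $f,g$ and parameters $s=a+ib$, $z=c+iw$, put
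\[
L_{f-s\tau+zg}h(x)=\sum_{\sigma y=x}e^{(f-s\tau+zg)(y)}h(y),\qquad
\zeta(s,z)=\exp\sum_{n\ge1}\frac1n\sum_{\sigma^nx=x}e^{(f-s\tau+zg)^n(x)} .
\]
Define $P(c)$ by $\Pr(f-P(c)\tau+cg)=0$. Throughout, $W=2+|w|$. When $f,g$ come from functions on $\Lambda$, the function $\zeta$ equals the weighted Euler product over closed orbits, up to a factor that is holomorphic and non-zero in a half-plane $\Re s>P(c)-\eta$ \cite[Ch.~9]{PP}.

Estimates for the powers of $L_{f-s\tau}$ at large $|b|$ originate with Dolgopyat \cite{D}. Stoyanov \cite{St1} obtained them on basic sets under three hypotheses: (A) Lipschitz holonomies, (B) local non-integrability, (C) regular distortion along unstable manifolds. Later one-parameter results for Anosov flows include \cite{TZ}, \cite{St2}, \cite{Wu}.

The second parameter was introduced by Petkov and Stoyanov \cite{PS1}, under (A)--(C). Their Theorem~1 says that for small $|z|$ the function $\zeta(\cdot,z)$ has a single pole in a half-plane $\Re s>P(0)-\eta$. They state spectral estimates for H\"older $g$ when $|w|\le B|b|^\nu$, for any $B$ and any $\nu<1$ (Theorem~5(b)). For Lipschitz $g$ they state them when $|w|\le B|b|$ or $|b|\le B|w|$ (Theorems~5(c) and~6). In \cite{PS2} the range $|w|\le B|b|$ was claimed for H\"older $g$; the corrigendum \cite{PS3} replaces it by a stricter condition.

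The ranges in \cite{PS1} also need correction. The choice $g=\tau$, $w=b$ removes all oscillation and contradicts its Theorems~5(c) and~6. We shall see that its Theorem~5(b) fails for $g\in\hh^\alpha$ and $\nu>\alpha$. (The proof there bounds the H\"older seminorm of a Birkhoff sum linearly in its length.)

We determine what is true in the whole $(b,w)$-plane. Hypothesis (C) is dropped, and $a,c$ range over any bounded set.
\begin{itemize}
\item For $g\in\hh^\alpha$ the estimate of \cite{PS1} holds when $|w|\le\kappa|b|^\alpha$, with $\kappa$ arbitrary if $g\in\hh^\alpha_0$ (Theorem~\ref{range}).
\item For every H\"older $g$ and every $w\in\R$ it holds, with a rate independent of $w$, for all $b$ outside $O(W^\ep)$ unit intervals (Theorem~\ref{plane}).
\end{itemize}
For the zeta function, the restriction to small $z$ disappears.

\begin{thm}\label{zeta}
Assume {\rm(A)} and {\rm(B)}. Let $f$ be H\"older, $g\in\hh^\alpha$ with $0<\alpha\le1$, and $a_0>0$. There are $\eta,C>0$ such that for all $|c|\le a_0$ and all $w\in\R$ the function $\zeta(\cdot,c+iw)$ is meromorphic and has no zeros in $\Re s>P(c)-\eta$. It has finitely many poles $s_j$ there. They satisfy $|\Im s_j|\le CW^{1/\alpha}$ and, counted with multiplicity,
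\begin{equation}\label{main}
\sum_j e^{-2t(P(c)-\Re s_j)}\le1+e^{-\eta t}\qquad\text{for all }t\ge C\log W .
\end{equation}
\end{thm}

Arrange the numbers $P(c)-\Re s_j$ as $0\le d_1\le d_2\le\cdots$. Enlarging $C$, we read off three consequences of \eqref{main}.
\begin{enumerate}
\item[(i)] At most one pole has $d_j\le1/(C\log W)$, and it is simple.
\item[(ii)] At most $2W^{C\delta}$ poles have $d_j\le\delta$.
\item[(iii)] $e^{-2td_2}\le2td_1+e^{-\eta t}$ for $t\ge C\log W$.
\end{enumerate}
Since $d_1\to0$ as $w\to0$, (iii) gives $d_2\ge\eta/4$ for small $|w|$. This contains Theorem~1 of \cite{PS1}.

With $W$ in the role of the conductor, (i)--(iii) correspond to the Landau--Page theorem, Linnik's density estimate and the Deuring--Heilbronn phenomenon for Dirichlet $L$-functions \cite{IK}. For other density bounds, on resonances of hyperbolic surfaces, see \cite{N}, \cite{JN}.

The next theorem shows that these results are sharp for every flow under consideration.

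\begin{thm}\label{sharp}
Assume {\rm(A)}, let $f$ be H\"older and let $0<\alpha<1$. There is $\eta\in(0,1/4)$ with the following property. Let $b_k,w_k\in\R$, $0<\delta_k\le\eta$ and integers $1\le J_k\le|w_k|^{\eta\delta_k}$ satisfy
\[
|w_k|\to\infty,\qquad (|b_k|+|w_k|)/\delta_k=o(|w_k|^{1/\alpha}).
\]
Then for each $g$ in a residual subset of $\hh_0^\alpha$ there are infinitely many $k$ such that at least $J_k/3$ of the discs
\[
|s-P(0)-i(b_k+j)|<2\delta_k,\qquad 0\le j<J_k,
\]
contain a pole of $\zeta(\cdot,iw_k)$.
\end{thm}

Taking $J_k=1$ and $\delta_k\to0$ slowly, we see that the spectral estimate fails in every region $|w|\le B(b)|b|^\alpha$ with $B(b)\to\infty$. Taking $J_k=6$ and $\delta_k\asymp1/\log|w_k|$ shows that (i) is optimal up to the constant. Taking $\delta_k=\delta$ and $J_k$ maximal shows the same for (ii). It also shows that, for a fixed rate, the number of exceptional intervals in Theorem~\ref{plane} cannot be $W^{o(1)}$.

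Two examples in Sect.~6 show that (A) cannot be omitted, and that $\kappa$ cannot be arbitrary for general $g\in\hh^\alpha$. We do not determine the best constants.

\section{Hypotheses and normalized operators}

Our two hypotheses are the following.

\smallskip
(A) The local holonomy maps along stable leaves over $\Lambda$ are uniformly Lipschitz.

\smallskip
(B) There are $z_0\in\Lambda$, $\ep_0>0$ and $\theta_0\in(0,1)$ as follows. Let $\hat z\in\Lambda\cap W^u_{\ep_0}(z_0)$ and $0<\ep\le\ep_0$. Let $e\in E^u(\hat z)$ be a unit vector tangent to $\Lambda$, that is, a limit of directions of chords from $\hat z$ to points of $\Lambda\cap W^u_\ep(\hat z)$ tending to $\hat z$. Then there are $\tilde z\in\Lambda\cap W^u_\ep(\hat z)$, $y_1,y_2\in\Lambda\cap W^s_\ep(\tilde z)$ and $\delta,\ep'>0$ such that
\[
|\Delta(x',[x,y_1])-\Delta(x',[x,y_2])|\ge\delta\|v\|
\]
whenever $x\in\Lambda\cap W^u_{\ep'}(\tilde z)$, $x'=\exp^u_x v\in\Lambda$, $\|v\|\le\ep'$ and $\langle v,e_x\rangle\ge\theta_0\|v\|$. Here $e_x$ is the parallel translate of $e$.

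\smallskip
Condition (B) is (LNIC) of \cite{St1}, \cite{PS1}.\footnote{In those papers the same letter $\ep$ also bounds the distance from $\hat z$ to $z_0$. We read the condition with $\tilde z$ arbitrarily close to $\hat z$, the form that produces one open set serving all directions, as in \cite[Lemma 6]{PS1}. We use (B) only through Lemma~\ref{ni}.}

We work on the one-sided shift space $\Sigma$, with coding map $\pi:\Sigma\to U$. Put $d(x,x')=d(\pi x,\pi x')\le1$ if $x_0=x'_0$, and $d(x,x')=\infty$ otherwise. All words and concatenations below are admissible. By (A), $\tau\in\hh^1$, and there are $c_0\le1<\gamma_0<\gamma_1$ such that, for words $\omega$ of length $n$,
\begin{equation}\label{exp}
c_0\gamma_1^{-n}d(x,x')\le d(\omega x,\omega x')\le c_0^{-1}\gamma_0^{-n}d(x,x')\qquad(x_0=x_0').
\end{equation}
We need two more standard facts.

\smallskip
(G1) The map $\pi$ is at most $K_0$-to-one for some $K_0$ \cite{B}, \cite[Ch.~9]{PP}. By compactness, for each $n$, every set of sufficiently small diameter meets at most $K_0$ cylinders of length $n$.

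(G2) Let $d_u=\dim E^u$. For $0<r\le1$, cubic grids in charts give a partition of $\Sigma$ into $O(r^{-d_u})$ cells of diameter at most $r$. A set of diameter at most $Rr$, where $R\ge1$, meets at most $K_1R^{d_u}$ cells, with $K_1$ independent of $r$ and $R$.

\smallskip
For a function $\psi$ and words $\omega,\omega'$ of length $n$ put
\[
\Theta^\psi=\psi^n(\omega x)-\psi^n(\omega x')-\psi^n(\omega'x)+\psi^n(\omega'x').
\]
By \eqref{exp}, $|\Theta^\tau|\le C_\tau d(x,x')$ for a constant $C_\tau$. The following lower bound is proved in the Appendix.

\begin{lem}\label{ni}
There are $\delta_0>0$ and $n_0$ such that, if $n\ge n_0$ and $x_0=x'_0$, then $|\Theta^\tau|\ge\delta_0d(x,x')$ for some words $\omega,\omega'$ of length $n$.
\end{lem}

Fix $0<\beta\le\alpha\le1$, $f\in\hh^\beta$, $g\in\hh^\alpha$ and $a_0>0$. Constants will be uniform in $|a|,|c|\le a_0$. Let $C^\beta(U)$ be the space of complex functions with finite $\beta$-H\"older seminorm $|h|_\beta$ relative to $d$, and set
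\[
\|h\|_{\beta,Y}=\|h\|_\infty+|h|_\beta/|Y|.
\]
The seminorm of $\hh^\alpha$, also applied to complex functions, is written $[\,\cdot\,]_\alpha$.

Let $q=f-a\tau+cg$, and let $h_q>0$ be the leading eigenfunction of $L_q$ with maximum $1$. It is a multiple of $\lim e^{-n\Pr(q)}L_q^n1$, so $\log h_q$ is bounded in $C^\beta(U)$ by \eqref{exp}. Set
\[
p=e^{q-\Pr(q)}\frac{h_q}{h_q\circ\sigma},\quad p_n=\prod_{j<n}p\circ\sigma^j,\quad \mm h(x)=\sum_{\sigma y=x}p(y)h(y),\quad\lc_\psi h=\mm(e^{i\psi}h).
\]
Then $\mm1=1$, $\max p_n\to0$, and $\mm^nh\to\int h\,d\mu$ exponentially fast for H\"older $h$, where $\mu$ is the Gibbs measure of $q$ \cite{PP}. Multiplication by $h_q$ conjugates $\lc_{-b\tau+wg}$ to $e^{-\Pr(q)}L_{f-s\tau+zg}$.

Suppose $\psi$ is real and $[e^{i\psi}]_\beta\le CY$ with $Y\ge1$. Put $\Psi_n=p_ne^{i\psi^n}$. Summing geometric series with \eqref{exp}, we obtain $C_1\ge1$, independent of $n$ and $Y$, such that
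\begin{gather}
|\Psi_n(\omega x)-\Psi_n(\omega x')|\le C_1Yp_n(\omega x)d(x,x')^\beta,\label{dist}\\
\|\lc_\psi^nh\|_{\beta,Y}\le C_1\|h\|_\infty+C_1\gamma_0^{-\beta n}\|h\|_{\beta,Y}.\label{ly}
\end{gather}

\section{Spectral estimates when $b$ dominates}

\begin{thm}\label{range}
Assume {\rm(A)} and {\rm(B)}. There are $\kappa>0$ and $b_0\ge2$ such that for each $\ep>0$ there are $C>0$ and $\rho<1$ with
\[
\|L^m_{f-s\tau+zg}h\|_{\beta,b}\le Ce^{m\Pr(f-a\tau+cg)}\rho^m|b|^\ep\|h\|_{\beta,b}
\]
for all $h\in C^\beta(U)$, $m\ge1$, $|a|,|c|\le a_0$, $|b|\ge b_0$ and $|w|\le\kappa|b|^\alpha$. If $\alpha<1$ and $g\in\hh_0^\alpha$, then $\kappa$ may be prescribed arbitrarily.
\end{thm}

For $a$ near $P(0)$ and small $c$, the pressure factor can be absorbed into $\rho$. This gives the form used in \cite{PS1}.

We treat $\lc=\lc_\psi$ with $\psi=-b\tau+\varphi$, where $\varphi$ is real and, on each cylinder of length two,
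\begin{equation}\label{pert}
|\varphi(x)-\varphi(x')|\le\kappa_0\,\varrho(x,x')\quad\text{if}\quad\varrho(x,x'):=(|b|d(x,x'))^\beta\le1 .
\end{equation}
The constant $\kappa_0\le1$ is chosen below. The function $\varphi=wg$ satisfies \eqref{pert} if $\kappa[g]_\alpha\le\kappa_0$. If $g\in\hh^\alpha_0$, write $g=g_0+g_1$ with $g_0\in\hh^1$ and $[g_1]_\alpha$ small. Then \eqref{pert} holds once $\kappa(|b|^{\alpha-1}[g_0]_1+[g_1]_\alpha)\le\kappa_0$, which can be arranged for any $\kappa$ and all large $|b|$. In either case \eqref{dist} holds with $Y=|b|^\beta$.

As in \cite{D}, we dominate the iterates by positive functions and compare the phases of two inverse branches. The usual $L^2$ step requires a doubling property or (C). We replace it by a count of the trajectories along which no cancellation occurs, using the classical variational identity for relative entropy. (Entropy enters in a different way in \cite{Wu}.)

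Put $E=8C_1$. Choose $0<r_0\le c_0$ with $Er_0^\beta\le1$ and $C_\tau r_0\le1$. Call $x,x'$ \emph{close} if $|b|d(x,x')\le r_0$. Fix $N$ and uniform bounds $0<p_*\le p_N\le p^*$ such that
\begin{equation}\label{N}
(c_0\gamma_0^N)^{-\beta}\le\tfrac14,\qquad 2p^*K_0K_1\le\tfrac1{16}.
\end{equation}
Let $r_1=c_0\gamma_1^{-N}r_0$. Given $h$ with $\|h\|_\infty\le1$ and $|h|_\beta\le|b|^\beta$, define $h_0=h$, $H_0=1$ and
\[
h_j=\lc^Nh_{j-1},\qquad G_j=\mm^NH_{j-1},\qquad H_j=\tfrac12(|h_j|+G_j).
\]
By induction, $H_j>0$ and $|h_j|\le H_j\le G_j\le2H_j$.

\begin{lem}\label{cone}
If $x,x'$ are close, then both $|h_j(x)-h_j(x')|$ and $|H_j(x)-H_j(x')|$ are at most $E\varrho(x,x')H_j(x)$. Hence $u_j=h_j/H_j$ satisfies $|u_j(x)-u_j(x')|\le2E\varrho(x,x')$.
\end{lem}

\begin{proof}
The case $j=0$ is clear. Assume the claim for $j-1$, and write $\varrho=\varrho(x,x')$. For a word $\omega$ of length $N$, the points $y=\omega x$ and $y'=\omega x'$ satisfy $\varrho(y,y')\le\varrho/4$. In particular $H_{j-1}(y')\le2H_{j-1}(y)$. By \eqref{dist},
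\[
|\Psi_N(y)h_{j-1}(y)-\Psi_N(y')h_{j-1}(y')|\le(E/4+2C_1)\varrho\,p_N(y)H_{j-1}(y).
\]
Summing over $\omega$ bounds the increment of $h_j$ by $\frac12E\varrho G_j(x)\le E\varrho H_j(x)$. The same computation applies to $G_j$, and the bound for $H_j$ follows.
\end{proof}

The numbers $q_j(y)=p_N(y)H_{j-1}(y)/G_j(\sigma^Ny)$ form a probability vector on each set $\sigma^{-N}x$. Define the \emph{loss}
\begin{equation}\label{loss}
\ell_j(x)=\log\frac{G_j(x)}{H_j(x)}+\sum_{\sigma^Ny=x}q_j(y)\log\frac{q_j(y)}{p_N(y)} .
\end{equation}
Both terms are non-negative, and $\ell_j(x)=\sum_y q_j(y)\log H_{j-1}(y)-\log H_j(x)$.

Fix $n$ and $x^*\in\Sigma$. Consider the Markov chain $X_n=x^*,X_{n-1},\dots,X_0$ in which $X_{j-1}$ is drawn from $\sigma^{-N}X_j$ with probabilities $q_j$. Telescoping gives
\begin{equation}\label{tele}
-\log H_n(x^*)=\sum_{j=1}^n\mathbb E\,\ell_j(X_j).
\end{equation}
Let $k\ge1$ and $0<\ep_1\le p_*^2/8$. By Pinsker's inequality,
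\begin{equation}\label{pinsker}
\ell_j(x)\le\ep_1\quad\Longrightarrow\quad p_*/2\le q_j\le2p^*\ \text{ on }\sigma^{-N}x.
\end{equation}
For $j\ge k$, call $x$ \emph{$j$-quiet} if $\ell_{j-i}\le\ep_1$ on $\sigma^{-iN}x$ for all $0\le i<k$.

\begin{lem}\label{quiet}
One can choose $k,\ep_1,\kappa_0$, independently of $b$ and $h$, so that any two close $j$-quiet points satisfy $|b|d(x,x')<r_1$.
\end{lem}

\begin{proof}
Suppose $\ell_j(x)\le\ep_1$, and put
\[
v=h_j(x)/G_j(x)=\sum_{\sigma^Ny=x}q_j(y)e^{i\psi^N(y)}u_{j-1}(y).
\]
The first term of \eqref{loss} gives $(1+|v|)/2\ge e^{-\ep_1}$, so $|v|\ge1-2\ep_1$. Since $u_j(x)=2v/(1+|v|)$, we have $|u_j(x)-v|\le2\ep_1$ and $|u_j(x)|\ge1/2$.

The numbers $e^{i\psi^N(y)}u_{j-1}(y)$ lie in the unit disc, so their variance is at most $1-|v|^2\le4\ep_1$. By \eqref{pinsker}, each of them is within $\ep_2=2\ep_1+(8\ep_1/p_*)^{1/2}$ of $u_j(x)$. Iterating, for $j$-quiet $x$ and every word $\omega$ of length $kN$ we get
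\[
|e^{i\psi^{kN}(\omega x)}u_{j-k}(\omega x)-u_j(x)|\le k\ep_2.
\]

Now let $x,x'$ be close and $j$-quiet. Lemma~\ref{cone} gives $|u_{j-k}(\omega x)-u_{j-k}(\omega x')|\le2\cdot4^{-k}$. Therefore
\[
\bigl|e^{i(\psi^{kN}(\omega x)-\psi^{kN}(\omega x'))}u_j(x')-u_j(x)\bigr|\le2(k\ep_2+4^{-k}).
\]
Comparing two words $\omega,\omega'$, we obtain $|e^{i\Theta^\psi}-1|\le8(k\ep_2+4^{-k})$.

If $|b|d(x,x')\ge r_1$ and $kN\ge n_0$, Lemma~\ref{ni} provides words with $\delta_0r_1\le|b\Theta^\tau|\le1$. Also $|\Theta^\varphi|\le2\kappa_0\sum_{i\ge1}\gamma_0^{-\beta i}$, by \eqref{exp}, \eqref{pert} and $r_0\le c_0$. Thus $|e^{i\Theta^\psi}-1|\ge\delta_0r_1/2-C\kappa_0$. This is a contradiction if we take $k$ large, and then $\ep_1$ and $\kappa_0$ small.
\end{proof}

\begin{lem}\label{count}
There are $\eta,C,b_0>0$ such that $H_n\le e^{-\eta n}$ whenever $|b|\ge b_0$ and $n\ge C\log|b|$.
\end{lem}

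\begin{proof}
Use the partition (G2) with $r=r_0/|b|$. Let $Q_j$ be the cell containing $X_j$, and let $\omega_j$ be the first $N+1$ symbols of $X_j$. A trajectory is determined by $Q_0$ and the pairs $(\omega_j,Q_{j+1})$, $0\le j<n$. Given $Q_j$, there are at most $K_2$ possibilities for such a pair, where $K_2$ depends on $N$ but not on $b$.

If $X_j$ is $j$-quiet, there are at most $K_0K_1$ possibilities. Indeed, by Lemma~\ref{quiet} the $j$-quiet points of $Q_j$ form a set of diameter at most $r_1/|b|$. By (G1), for large $|b|$ this set meets at most $K_0$ cylinders of length $N+1$. The image of each piece under $\sigma^N$ has diameter at most $r_0/|b|$, so it meets at most $K_1$ cells.

Let $I$ be the random set of $j\in[k,n-1]$ for which $X_j$ is $j$-quiet. By \eqref{pinsker}, a trajectory has probability at most $(2p^*)^{|I|}$. So by \eqref{N}, for any fixed set $I_0$,
\[
\mathbb P(I=I_0)\le C|b|^{d_u}K_2^{\,n-|I_0|}16^{-|I_0|}.
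\]
Define $\nu>0$ by $(16K_2)^\nu=2$. Summing over at most $2^n$ sets gives
\[
\mathbb P\bigl(|I|\ge(1-\nu)n\bigr)\le C|b|^{d_u}4^{-n}.
\]
Hence, for $n\ge C\log|b|$, the expected number of $j\in[k,n-1]\setminus I$ is at least $\nu n/4$.

Suppose $x$ is not $j$-quiet. Take the least $i<k$ such that $\ell_{j-i}(y)>\ep_1$ for some $y\in\sigma^{-iN}x$. By \eqref{pinsker}, the chain goes from $X_j=x$ to $X_{j-i}=y$ with probability at least $(p_*/2)^k$. Thus
\[
\mathbb E\Bigl(\sum_{i<k}\ell_{j-i}(X_{j-i})\Bigm|X_j=x\Bigr)\ge\ep_1(p_*/2)^k.
\]
Sum over $j$. Each loss is counted at most $k$ times, so \eqref{tele} gives $-k\log H_n(x^*)\ge\ep_1(p_*/2)^k\nu n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
The operator $\lc$ does not increase the sup norm. So Lemma~\ref{count} yields $\|\lc^mh\|_\infty\le C|b|^C\rho_1^m\|h\|_{\beta,b}$ for all $m$ and $h$, with some $\rho_1<1$. Apply \eqref{ly}, with $Y=|b|$, to the second half of the iteration. This gives $\|\lc^m\|_{\beta,b}\le C|b|^C\rho_2^m$ with $\rho_2<1$. By \eqref{ly} we also have $\|\lc^m\|_{\beta,b}\le C$. A weighted geometric mean of the two bounds replaces $|b|^C$ by $|b|^\ep$.
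\end{proof}

\noindent{\bf Remark.} In the phase, the proof uses only that $\tau$ is Lipschitz and satisfies Lemma~\ref{ni}. Suppose $g\in\hh^1$ and every non-zero linear combination of $\tau$ and $g$ satisfies that lemma. Then, by compactness of the circle of directions, the estimate holds for all large $|b|+|w|$, with $|b|+|w|$ in place of $|b|$.

\section{Spectral estimates for arbitrary $w$}

\begin{thm}\label{plane}
Assume {\rm(A)} and {\rm(B)}. For each $\ep>0$ there are $C>0$ and $\rho<1$ as follows. For every $w\in\R$ there is a union $\mathcal E_w$ of at most $CW^\ep$ unit intervals such that, with $Y=W+|b|$,
\[
\|L^m_{f-s\tau+zg}h\|_{\beta,Y}\le Ce^{m\Pr(f-a\tau+cg)}\rho^mY^\ep\|h\|_{\beta,Y}
\]
for all $b\in\R\setminus\mathcal E_w$, $|a|,|c|\le a_0$, $m\ge1$ and $h\in C^\beta(U)$.
\end{thm}

\begin{proof}
We use the Hal\'asz--Montgomery duality argument (see \cite{IK}). Theorem~\ref{range} covers $|b|\ge T:=CW^{1/\alpha}$, so assume $|b|\le T$. Let $n=\lceil C_2\log W\rceil$ with $C_2$ large.

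Fix $a,c$ and a $b_0$-separated set $\{b_j\}\subset[-T,T]$. It has at most $3T$ elements. Put $\psi_j=-b_j\tau+wg$, $\lc_j=\lc_{\psi_j}$ and $Y_j=W+|b_j|$, and let $\|h_j\|_{\beta,Y_j}\le1$.

For fixed $x$, regard $v_j=e^{i\psi_j^n}h_j$ as vectors of norm at most one in $\ell^2(\sigma^{-n}x,p_n)$. The function $g$ cancels from their inner products. So by Theorem~\ref{range} with $w=0$,
\[
|\langle v_j,v_l\rangle|=|\lc^n_{(b_l-b_j)\tau}(h_j\bar h_l)(x)|\le CT^2\rho^n\le\frac1{3T}\qquad(j\ne l).
\]
The Gram matrix therefore has norm at most $2$, and
\[
\sum_j|\lc_j^nh_j(x)|^2=\sum_j|\langle v_j,1\rangle|^2\le2 .
\]
Next use \eqref{ly}, the inequality $|\lc_j^{2n}h_j|\le\mm^n|\lc_j^nh_j|$, and the exponential convergence of $\mm^n$. They give
\[
\|\lc_j^{3n}h_j\|_{\beta,Y_j}\le C\int|\lc_j^nh_j|\,d\mu+1/T .
\]
Squaring and summing, we conclude that $\sum_j\|\lc_j^{3n}\|^2_{\beta,Y_j}\le C$.

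Write $\mathcal N=e^{-\Pr(q)}L_{f-s\tau+zg}$. By the last bound, for fixed $(a,c)$ the set of $|b|\le T$ with $\|\mathcal N^{3n}\|_{\beta,Y}>\frac12W^{-\ep/8}$ is covered by $CW^{\ep/4}$ unit intervals.

The powers of $\mathcal N$ are uniformly bounded, so $\mathcal N^{3n}$ is $Cn$-Lipschitz in $(a,c)$. Let $\mathcal E_w$ be the union of the above intervals over a net of pairs $(a,c)$ whose mesh is a small multiple of $W^{-\ep/8}/n$. This uses at most $CW^{\ep/2}n^2=O(W^\ep)$ intervals. For $b\notin\mathcal E_w$ and all $a,c$ we have $\|\mathcal N^{3n}\|_{\beta,Y}\le W^{-\ep/8}$. Hence
\[
\|\mathcal N^m\|_{\beta,Y}\le CW^{\ep/8}W^{-\ep m/(24n)} .
\]
Since $n\le C\log W$, the theorem follows.
\end{proof}

\section{Continuation and poles of $\zeta(s,z)$}

Let $\ff_\theta$ be the usual space of functions on $\Sigma$ whose oscillation on cylinders of length $n$ is $O(\theta^n)$, with norm $\|\cdot\|_\theta$. We use two known results.

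\smallskip
(F1) \emph{Determinants} (\cite{R}, \cite{H}; see also \cite[Ch.~10]{PP}). Let $\Phi,q\in\ff_\theta$, with $q$ real and $|\Phi|\le e^q$, and let $r=\theta e^{\Pr(q)}$. Then
\[
Z_\Phi(\xi)=\exp\Bigl(-\sum_{n\ge1}\frac{\xi^n}n\sum_{\sigma^nx=x}\prod_{j<n}\Phi(\sigma^jx)\Bigr)
\]
extends holomorphically to $|\xi|<1/r$ and depends holomorphically on $\Phi$. Outside the closed disc of radius $r$, the spectrum of $h\mapsto\sum_{\sigma y=\cdot}\Phi(y)h(y)$ on $\ff_\theta$ consists of isolated eigenvalues of finite multiplicity. Their inverses are the zeros of $Z_\Phi$, with multiplicity.

\smallskip
(F2) \emph{Pietsch's inequality} (see \cite{K}). Let $S$ be an operator on a finite-dimensional complex normed space $V$. Let $\pi_2(S)$ be the supremum of $(\sum\|Su_i\|^2)^{1/2}$ over finite families $(u_i)$ with $\sum|\ell(u_i)|^2\le\|\ell\|^2$ for all $\ell\in V^*$. Then the eigenvalues of $S$, with algebraic multiplicity, have $\ell^2$-norm at most $\pi_2(S)$. Moreover $\pi_2(\mathrm{Id})=\sqrt{\dim V}$.

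\smallskip
Take $\theta=\gamma_0^{-\beta}$, so that $f,g,\tau\in\ff_\theta$. By (F1), $1/\zeta(s,z)$ is holomorphic in a half-plane $\Re s>P(c)-\eta$ independent of $w$. It vanishes exactly when $1$ is an eigenvalue of $L_{f-s\tau+zg}$.

Estimates on $C^\beta(U)$ pass to $\ff_\theta$ as follows. Approximate $h\in\ff_\theta$, within $C\theta^m\|h\|_\theta$, by a function $h'$ that is constant on cylinders of length $m$ and has $\|h'\|_\infty\le\|h\|_\infty$. By \eqref{dist}, $\|\lc_\psi^mh'\|_{\beta,Y}\le C\|h\|_\infty$. Now apply the $C^\beta$ estimate for $m$ more steps. In the range of Theorem~\ref{range} this gives, with a new $\rho<1$,
\begin{equation}\label{sym}
\|\lc^m_{-b\tau+wg}h\|_\infty\le C|b|^C\rho^m\|h\|_\theta .
\end{equation}
The same argument shows that poles approaching $\Re s=P(c)$ rule out a uniform spectral estimate, as was used after Theorem~\ref{sharp}.

The next proposition needs only the one-parameter estimate, so it applies beyond (A) and (B). Its model is the domination of a magnetic heat trace by the free one.

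\begin{prop}\label{poles}
Let $f,g,\tau\in\ff_\theta$ be real, with $\tau>0$. Suppose \eqref{sym} holds for $w=0$, $|b|\ge b_0$ and $a$ near $P(c)$, uniformly for $c$ in a compact set. Then there are $\eta,C>0$ as follows. For these $c$, all $w\in\R$ and all $T\ge2$, the poles $P(c)+\lambda_j$ of $\zeta(\cdot,z)$ with $\Re\lambda_j>-\eta$ and $|\lambda_j|\le T$ satisfy
\[
\sum_je^{2t\Re\lambda_j}\le1+e^{-\eta t}\qquad\text{for }t\ge C\log(WT).
\]
\end{prop}

\begin{proof}
Define $p,\mm,\mu$ with $a=P(c)$. Put $\mm(\lambda)h=\mm(e^{-\lambda\tau}h)$ and $\lc(\lambda)h=\mm(e^{iwg-\lambda\tau}h)$.

\emph{Step 1: the untwisted resolvent.} Suppose $\mm(ib)h=h\ne0$ with $b\neq0$ real. Then $|h|$ is constant and $e^{-ib\tau}h=h\circ\sigma$. So $\mm(ikb)h^k=h^k$ for all $k$, contradicting \eqref{sym}. Combine this with \eqref{sym}, perturbation theory at $\lambda=0$ and compactness. We find $\eta_1>0$ such that $(I-\mm(\lambda))^{-1}$ is holomorphic in $\Re\lambda\ge-\eta_1$, except for a simple pole at $0$ with residue $h\mapsto\int h\,d\mu/\int\tau\,d\mu$. Away from $0$, its norm from $\ff_\theta$ to $C(\Sigma)$ is at most $C(1+|\lambda|)^C$. Put $\tau_*=\max\tau$. We may assume $\theta^{1/\tau_*}\le e^{-\eta_1}$.

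\emph{Step 2: resonant solutions.} Let $P(c)+\lambda_0$ be a pole of order $k$. By (F1), $k$ is the order of vanishing at $\lambda_0$ of $\det(I-\lc(\lambda))$, taken on the spectral subspace of the eigenvalues near $1$. The Smith normal form gives holomorphic vectors $e_i(\lambda)\in\ff_\theta$, independent at $\lambda_0$, such that
\[
(I-\lc(\lambda))e_i(\lambda)=O((\lambda-\lambda_0)^{k_i}),\qquad\sum k_i=k.
\]
The $k$ functions $\operatorname{Res}_{\lambda=\lambda_0}e^{\lambda t}(\lambda-\lambda_0)^{-l}e_i(\lambda)(x)$, $1\le l\le k_i$, are linearly independent. They solve
\begin{equation}\label{renew}
u(x,t)=\sum_{\sigma y=x}p(y)e^{iwg(y)}u(y,t-\tau(y)),
\end{equation}
and $\partial_t-\lambda_0$ acts nilpotently on their span. Let $V$ be the sum of these spans over the poles considered. Then $\partial_t$ acts on $V$ with eigenvalues $\lambda_j$.

For $u\in V$ put
\[
\|u\|_\infty=\sup_{t\ge-\tau_*}\|u(\cdot,t)\|_\infty,\qquad\|u\|_*=\sup_{t\ge-\tau_*}\|u(\cdot,t)\|_\theta .
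\]
The first is finite by \eqref{renew}, since $\mm1=1$. The second is finite because $u(\cdot,t)$ stays in a finite-dimensional subspace of $\ff_\theta$. Let $\mathfrak m$ be the probability measure proportional to $d\mu\,dt$ on $\{(y,t):-\tau(y)\le t<0\}$.

\emph{Step 3: two estimates.} Fix $\chi\in C_0^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$, and put $\hat\chi(\lambda)=\int e^{\lambda r}\chi(r)\,dr$. For $0<\delta\le1$ and $t\ge\tau_*$ define $S:V\to V$ by
\[
Su(x,t')=\bar u(x,t+t'),\qquad \bar u(x,t')=\int u(x,t'+\delta r)\chi(r)\,dr .
\]
Its eigenvalues are $e^{\lambda_jt}\hat\chi(\delta\lambda_j)$.

Let $v$ equal $|u|$ at times in $[-\tau_*,0)$ and solve \eqref{renew} with $w=0$ at non-negative times. Then $v$ is bounded and $|u|\le v$. For $\Re\lambda>0$, its Laplace transform $F_\lambda=\int_0^\infty e^{-\lambda r}v(\cdot,r)\,dr$ satisfies
\[
F_\lambda=(I-\mm(\lambda))^{-1}A_\lambda-A_\lambda,\qquad A_\lambda(y)=\int_{-\tau(y)}^0e^{-\lambda r}|u(y,r)|\,dr .
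\]
Here $\|A_\lambda\|_\theta\le C\|u\|_*$ for $|\Re\lambda|\le\eta_1$. For $t'\ge0$, Laplace inversion gives
\[
|\bar u(\cdot,t')|\le\bar v(\cdot,t')=\frac1{2\pi i}\int_{\Re\lambda=\eta_1}e^{\lambda t'}\hat\chi(\delta\lambda)F_\lambda\,d\lambda .
\]
Move the line to $\Re\lambda=-\eta_1$, using Step~1 and the rapid decay of $\hat\chi$. The residue is $\int|u|\,d\mathfrak m$. Therefore
\begin{equation}\label{S1}
\|Su\|_\infty\le\|u\|_{L^2(\mathfrak m)}+C\delta^{-C}e^{-\eta_1t}\|u\|_* .
\end{equation}

The function $\bar u$ also solves \eqref{renew}, and $|\partial_t\bar u|\le C\delta^{-1}\|u\|_\infty$. Starting at a time at least $t-\tau_*$, iterate \eqref{renew} $n=\lfloor t/\tau_*\rfloor$ times. Only times $\ge-\tau_*$ occur. Along an inverse branch of length $n$, the functions $\log p_n$, $g^n$ and $\tau^n$ have bounded $\theta$-seminorms, while the branch itself contracts by $\theta^n$. Hence
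\begin{equation}\label{S2}
\|Su\|_*\le C(W+\delta^{-1})\|u\|_\infty+Ce^{-\eta_1t}\|u\|_* .
\end{equation}

\emph{Step 4: counting eigenvalues.} Give $V$ the norm $\|u\|=\|u\|_\infty+e^{-\eta_1t/2}\|u\|_*$. By \eqref{S1} and \eqref{S2},
\[
\|Su\|\le\|u\|_{L^2(\mathfrak m)}+\varepsilon\|u\|,\qquad\varepsilon=C_3W\delta^{-C_3}e^{-\eta_1t/2},
\]
with $C_3$ independent of $V$. Point evaluations have norm at most one. So a family as in (F2) satisfies $\sum\|u_i\|^2_{L^2(\mathfrak m)}\le1$. It follows that $\pi_2(S)\le1+\varepsilon\sqrt{\dim V}$.

Choose $\eta$ with $(2C_3+3)\eta\le\eta_1/2$, and small enough for (F1) to apply in $\Re\lambda>-2\eta$. Let $\delta=e^{-2\eta t}/T$ and $\Xi=(\sum_je^{2t\Re\lambda_j})^{1/2}$. Then $|\hat\chi(\delta\lambda_j)|\ge1-2e^{-2\eta t}$ and $\sqrt{\dim V}\le e^{\eta t}\,\Xi$. Now (F2) gives
\[
\bigl(1-(2+C_3WT^{C_3})e^{-2\eta t}\bigr)\,\Xi\le1 .
\]
For $t\ge C\log(WT)$ with $C$ large, this implies $\Xi^2\le1+e^{-\eta t}$.
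\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeta}]
Apply Theorem~\ref{range} with a bound on $|a|$ exceeding all the numbers $|P(c)|+1$. By \eqref{sym}, for small $\eta$ the number $1$ is not an eigenvalue of $L_{f-s\tau+zg}$ when $\Re s>P(c)-\eta$ and $|b|\ge CW^{1/\alpha}$. So there are no poles there, and there are none in $\Re s>P(c)$. Apply Proposition~\ref{poles} with $T$ a large multiple of $W^{1/\alpha}$.
\end{proof}

\section{Optimality}

\subsection{Poles for generic $g$}
Write $P=P(0)$. The following lemma is proved in the Appendix.

\begin{lem}\label{cut}
There is $\eta>0$ as follows. Let $|w|$ be large, $0<\delta\le\eta$ and $1\le J\le|w|^{\eta\delta}$. Then there are functions $\chi_0,\dots,\chi_{J-1}:\Sigma\to[0,1]$ such that:

{\rm(a)} $[\chi_j]_1\le|w|$, and $\chi_j\chi_l=\chi_j\cdot(\chi_l\circ\sigma)=0$ for $j\ne l$;

{\rm(b)} for $\Phi=\chi_je^{f-(P-\delta/4)\tau}$, the series in {\rm(F1)} diverges at $\xi=1$.
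\end{lem}

We produce poles by subharmonicity, a device used for scattering resonances by Christiansen \cite{Ch}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
For each $k$ the required property is open in $g$, by (F1) and Hurwitz's theorem. By Baire's theorem it suffices, given $g_0\in\hh^1$, to find $g_k\to g_0$ in $\hh_0^\alpha$ such that $g_k$ has the property at index $k$. We drop the index and set
\[
v=e^{-\delta\tau/4-iwg_0}\sum_{j<J}\chi_je^{i(b+j)\tau},\qquad B_\xi=\frac{\xi+v}{1+\xi\bar v}\quad(|\xi|\le1).
\]
Then $|v|\le1-\delta/C$ and $[v]_1\le C(|b|+|w|)$. The function $B_\xi$ depends holomorphically on $\xi$, with $|B_\xi|\le1$ and $B_0=v$.

For $\xi=e^{i\vartheta}$, $|\vartheta|\le\pi$, we have $B_\xi=e^{i\varphi}$, where $\varphi=\vartheta+2\arg(1+\bar\xi v)$. Here $|\varphi|\le2\pi$ and $[\varphi]_1\le C(|b|+|w|)/\delta$. By interpolation,
\[
[\varphi]_\alpha\le C\bigl((|b|+|w|)/\delta\bigr)^\alpha=o(|w|).
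\]
So $g=g_0+\varphi/w$ lies in $\hh^1$ and tends to $g_0$ in $\hh^\alpha$, whichever $\vartheta$ is chosen.

Let $Z(s,\xi)$ denote $Z_\Phi(1)$ for $\Phi=B_\xi e^{f-s\tau+iwg_0}$. For small $\eta$ it is holomorphic in $\Re s>P-2\eta$, $|\xi|\le1$, and it has no zeros with $\Re s>P$. For $|\xi|=1$ it equals $1/\zeta(s,iw)$ for the corresponding $g$.

By Lemma~\ref{cut}(a), a periodic orbit on which $v$ never vanishes stays in one of the sets $\{\chi_j>0\}$. Hence
\[
Z(s,0)=\prod_jZ_j\bigl(s+\delta/4-i(b+j)\bigr),
\]
where $Z_j(s)=Z_\Phi(1)$ for $\Phi=\chi_je^{f-s\tau}$. The Dirichlet series $-\log Z_j$ has non-negative coefficients. By Lemma~\ref{cut}(b), its abscissa of convergence lies in $[P-\delta/4,P]$. By Landau's theorem $Z_j$ vanishes there. So $Z(\cdot,0)$ has a zero within $3\delta/2$ of each point $o_j=P+\delta+i(b+j)$.

Let $F_j(\xi)$ be the maximum of $0$ and the numbers $\log(2\delta/|s-o_j|)$, taken over the zeros $s$ of $Z(\cdot,\xi)$. This function is continuous. Off a discrete set it is locally a maximum of finitely many harmonic functions, so it is subharmonic. Moreover $F_j\le\log2$ and $F_j(0)\ge\log(4/3)$.

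By the maximum principle, $\sum_jF_j(\xi)\ge J\log(4/3)$ for some $\xi$ on the unit circle. Since $\log(4/3)>\frac13\log2$, at least $J/3$ of the $F_j(\xi)$ are positive. Each of these gives a pole with $|s-o_j|<2\delta$ and $\Re s\le P$. Such a pole satisfies $|s-P-i(b+j)|<2\delta$.
\end{proof}

\subsection{Two examples}
Both use nearly arithmetic roofs, in the spirit of \cite{Po}. Take an affine planar horseshoe on the symbols $0,1$, with contraction $1/3$ and expansion $\Gamma$. Suspend it under
\[
1+\sum_{n\ge1}3^{-k_n}x_0x_{-n},
\]
where the integers $k_n$ increase strictly and $3^{k_n}\le\Gamma^n$. The one-sided roof is $\tau=1+\sum3^{-k_n}x_0x_n$.

Consider two pasts that differ only in place $-j$, and two futures $x,x'$ that first differ in place $n$. The difference of temporal distances in (B) has modulus
\[
\Bigl|\sum_{i\ge n}3^{-k_{i+j}}(x_i-x_i')\Bigr|\ge\tfrac12\Gamma^{-n-j}.
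\]
Since $d(x,x')\asymp\Gamma^{-n}$, condition (B) holds. Suppose that $e^{i(wg-b\tau)}\to1$ in some $\ff_\theta$ along a sequence of pairs $(b,w)$. Then (F1) and Hurwitz's theorem give poles of $\zeta(\cdot,iw)$ at $P+ib+o(1)$.

\smallskip
{\bf Example 1.} Let $\Gamma=81$ and $3n\le k_n\le4n$, with $k_{n+1}-k_n\ge n$ for infinitely many $n$. The symbol $x_{-n}$ has a smooth extension of $C^2$ norm $O(9^n)$, so the flow is $C^2$. For these $n$ and $b=2\pi3^{k_n}$ we have
\[
b\tau\equiv2\pi\sum_{l>n}3^{k_n-k_l}x_0x_l\pmod{2\pi},\qquad k_l-k_n\ge l-1.
\]
Thus $e^{-ib\tau}\to1$ in $\ff_{1/2}$. So without (A), Theorem~\ref{zeta} fails already for $z=0$.

\smallskip
{\bf Example 2.} Let $\Gamma=3$ and $k_n=n$. The roof is piecewise affine, and both (A) and (B) hold. Choose positive integers with $n_{j+1}\ge2n_j/\alpha$, put $m_j=\lceil\alpha n_j\rceil$, and set
\[
g=\sum_j\ \sum_{n_j<l\le2n_j}3^{n_j-m_j-l}x_0x_l .
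\]
The coefficient of $x_0x_l$ is at most $3^{-\alpha l}$, so $g\in\hh^\alpha$. Let $b=2\pi3^{n_j}$ and $w=2\pi3^{m_j}=O(b^\alpha)$. Modulo $2\pi$, the function $wg-b\tau$ contains only terms $x_0x_l$ with $l>2n_j$, and their coefficients are $O(3^{-\alpha l/2})$. Thus $e^{i(wg-b\tau)}\to1$ in $\ff_\theta$ for $\theta>3^{-\alpha/2}$. So for $g\in\hh^\alpha$ the constant $\kappa$ in Theorem~\ref{range} cannot be arbitrary.

\section{Appendix: proofs of Lemmas \ref{ni} and \ref{cut}}

\begin{proof}[Proof of Lemma~\ref{ni}]
By \eqref{exp}, $\Theta^\tau$ is also defined for left-infinite words, and truncating them at length $n$ changes it by $O(\gamma_0^{-n}d(x,x'))$. Let $D(x,x')$ be the supremum of $|\Theta^\tau|$ over infinite words. We must show that $D\ge\delta d$ for some $\delta>0$. Since $D(x,x')\ge D(\omega x,\omega x')$, by \eqref{exp} and irreducibility it is enough to do so on one cylinder.

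If $y,y'\in S_i$ have past itineraries $\omega,\omega'$, and $x_0=x'_0=i$, then
\[
\Theta^\tau=\Delta(\pi x',[\pi x,y])-\Delta(\pi x',[\pi x,y']).
\]
This is the time shift around a quadrilateral of stable and unstable leaves. It does not change when the corners slide along orbits.

Choose $z_1\in\Lambda\cap W^u_{\ep_0/2}(z_0)$ whose forward orbit meets the interior of $R_1$. The flow and the stable holonomy map a neighbourhood $V_0$ of $z_1$ in $\Lambda\cap W^u_{\ep_0}(z_0)$ onto an open subset of $U_1$, by a bi-Lipschitz map. Under this identification, for small $V_0$ and $\ep$, the left side in (B) is at most $D$. Use normal coordinates at $z_1$. After shrinking $V_0$, there is $\vartheta>0$ such that the cone in (B) contains every chord within angle $2\vartheta$ of $e$.

Call a unit vector $e$ \emph{controlled} on an open set $V\subset V_0$ if $D/d$ is bounded below, by a positive constant, on the chords of $V$ within angle $2\vartheta$ of $\pm e$. We argue by nested open sets, following \cite{St1}. Suppose $e_1,\dots,e_j$ are controlled on $V_j$. Suppose also that some point of $V_j$ has a tangent vector $e_{j+1}$ at angle greater than $\vartheta$ from all $\pm e_i$, $i\le j$. Then (B) gives a non-empty open $V_{j+1}\subset V_j$ on which $e_{j+1}$ is controlled. By compactness of the sphere the process stops, at a set $V$ all of whose tangent vectors are within $\vartheta$ of some $\pm e_i$.

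Let $F_n$ be the set of $x\in V$ such that every chord from $x$ of length less than $1/n$ is within $2\vartheta$ of some $\pm e_i$. These sets are closed in $V$ and cover $V$. By Baire's theorem, some $F_n$ contains a non-empty open set of diameter less than $1/n$. On this set $D\ge\delta d$, and it contains the image of a cylinder.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cut}]
For $J=1$ take $\chi_0=1$. Let $J\ge2$, and let $\mu$ be the Gibbs measure of $f-P\tau$.

A \emph{loop} is a word that starts with the symbol $1$ and can be followed by $1$. For a loop $\omega$, let $[\omega]$ be the cylinder of $\omega1$. We say that $\omega$ occurs in $x$ at place $l$ if $\sigma^lx\in[\omega]$. Every loop splits uniquely into \emph{letters}, that is, loops with a single $1$. Fix two distinct letters $\mathsf a,\mathsf b$.

Fix also a loop $\mathsf w$ such that $\pi[\mathsf w]$ lies in the interior of $U_1$, relative to its unstable leaf in $\Lambda$. There is $\gamma_2>1$ such that
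\begin{equation}\label{magic}
\sigma^lx\in[\mathsf w],\quad d(x,x')\le\gamma_2^{-l-1}\quad\Longrightarrow\quad x_i=x'_i\ \text{ for }i\le l.
\end{equation}
Indeed, inverse branches are compositions of bi-Lipschitz holonomies and flow maps. So the image of the cylinder of $x_0\dots x_l$ contains a relative ball of radius $\gamma_1^{-l}/C$ about $\pi x$. By the Markov property, the interior of this image does not meet the image of another cylinder with the same length and first symbol.

Let $n=\lfloor\log|w|/(4\log\gamma_2)\rfloor$, so that $\log J\le C\eta\delta n$. Fix a small $\ep>0$, and let $\ell$ be least with $\mu[\mathsf a^\ell]\le\ep/n$. Then $\ell\ge3$ for large $n$. Choose $J$ distinct \emph{markers}
\[
\mathsf m_j=\mathsf a^\ell\,\mathsf b\,\mathsf e_1\cdots\mathsf e_k,\qquad \mathsf e_i\in\{\mathsf{ab},\mathsf{bb}\},\quad k=\lceil\log_2J\rceil .
\]
For small $\eta$ and large $n$, their lengths are at most $n/4$. A marker ends in $\mathsf b$ and contains $\mathsf{aa}$ only in its initial run, so distinct occurrences of markers cannot overlap. By the Gibbs property,
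\[
\sum_j\mu[\mathsf m_j]\le\ep/n,\qquad \mu[\mathsf m_j]\ge\ep J^{-C}/n .
\]

Let $\mathcal W_j$ be the set of loops of length $n$ that begin with $\mathsf w$, end with $\mathsf{baab}$, and contain exactly one occurrence of a marker, this marker being $\mathsf m_j$. Fix a place $l\in[n/4,n/2]$. The loops of length $n$ with this beginning and end, and with $\mathsf m_j$ at place $l$, have total measure at least $\mu[\mathsf m_j]/C$. Those with a second occurrence of a marker have measure at most
\[
Cn\,\mu[\mathsf m_j]\sum_i\mu[\mathsf m_i]\le C\ep\,\mu[\mathsf m_j].
\]
Fix $\ep$ small enough and sum over $l$. Since $J\ge2$, we obtain
\begin{equation}\label{mass}
\sum_{\omega\in\mathcal W_j}\mu[\omega]\ge J^{-C}.
\end{equation}

Let $\Sigma_j$ consist of all shifts of infinite concatenations of loops from $\mathcal W_j$. A marker neither contains $\mathsf{baab}$ nor starts inside it. So $\mathsf m_j$ is the only marker occurring in $\Sigma_j$, and it occurs in every window of length $2n$. Put
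\[
\chi_j=\max\{0,\,1-\gamma_2^{4n}d(\cdot,\Sigma_j)\}.
\]
Each point of $\Sigma_j$ has $\mathsf w$ at some place in $[3n,4n-1]$. So if $\chi_j(x)>0$, then by \eqref{magic} the point $x$ agrees with a point of $\Sigma_j$ in places $0,\dots,3n$. This proves (a).

Finally, $\chi_j=1$ along the periodic orbits formed by $r$ loops from $\mathcal W_j$. By \eqref{mass} and the Gibbs property, these contribute at least
\[
\frac1{rn}\bigl(J^{-C}e^{n\delta\min\tau/4}\bigr)^r
\]
to the series in (b). Since $\log J\le C\eta\delta n$, this is at least $1/(rn)$ when $\eta$ is small. The sum over $r$ diverges.
\end{proof}

\end{document}
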